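\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\zz}{{\bf Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hyp}{Hyp}
\newcommand{\PSim}{{\bf PSim}^{+}}
\begin{document}

\begin{center}
{\Large\bf On $R$-equivalence for adjoint orthogonal groups\\ in cohomological dimension three}\\
\vskip 4mm
{\em Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
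Let $\varphi$ be an even-dimensional quadratic form of non-trivial discriminant. We show that the group of proper projective similitudes of $\varphi$ has more than one $R$-equivalence class over some extension of cohomological $2$-dimension at most three if and only if the even Clifford algebra of $\varphi$ has index at least four. In that case the number of classes can be made infinite. This answers a question raised by Archita and Becher. The construction of infinitely many classes works for orthogonal involutions on arbitrary central simple algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

We construct fields of cohomological $2$-dimension three over which a given adjoint group of outer type $D$, subject to one index condition, has infinitely many $R$-equivalence classes. The groups are the groups $\PSim(A,\sigma)$ of proper projective similitudes of orthogonal involutions. For their rationality problem and its history see \cite{M96} and the introduction to \cite{BR}.

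In cohomological $2$-dimension at most two $R$-equivalence on these groups is trivial \cite{KP}. In dimension three there are examples to the contrary with $A$ non-split \cite{M96}. In their study of algebras of degree six, Archita and Becher \cite{AB} point out that no such example seems to be known with $A$ split, that is, for a quadratic form. Theorem \ref{main} provides examples for every involution of non-trivial discriminant whose Clifford algebra has index at least four. Theorem \ref{criterion} shows that for quadratic forms of non-trivial discriminant this condition is also necessary.

Section \ref{s1} concerns divisors whose multiplicities are divisible by the local indices of a fixed central simple algebra. Their classes can be read from a Grothendieck group. We deduce that no new classes appear on a generic hypersurface section, or over the function field of a $3$-fold Pfister quadric.

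In Section \ref{s2} we introduce {\em markings}. A marking is a $(\zz/4)^r$-valued substitute for the degree of a divisor. We prove that a marking on any variety can be transported to a curve over a field of cohomological dimension at most two. In Section \ref{s3} we show that a marking on a curve prevents certain constants from being products of squares and norms. Section \ref{s4} supplies marked varieties over whose function fields these constants are multipliers of similitudes. The two theorems are proved in Section \ref{s5}.

The closest earlier work is Merkurjev's proof \cite{M96} that the groups of Theorem \ref{main} are not stably rational, together with its recent refinement by Becher and Rasson \cite{BR}. It rests on a parity argument for divisors on a conic, and Theorem \ref{obstruction} is that argument with the degree replaced by a marking. Although it is not stated there, one non-trivial class in dimension three can be extracted from the proof of \cite[Lemma 4.2]{BR}, where a conic over a field with $I^3=0$ appears. That argument gives only one class, because a conic splits only one non-zero Brauer class. What is new here is the passage to generic curves, which gives arbitrarily many classes, and the resulting criterion. The tower of fields in Section \ref{s2} is of the kind introduced in \cite{M91}.

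The question answered here is a special one. We do not settle the central problem on $R$-equivalence in dimension three, which asks whether it is trivial on simply connected groups (see \cite{CT}), and we prove nothing about involutions of trivial discriminant and large Clifford index.

\section{Computations with twisted divisors}
\label{s1}

All fields have characteristic different from $2$. A {\em variety} is smooth, projective and geometrically integral, and a {\em curve} is a variety of dimension one. We write $\bar Z$ for the base change of a variety $Z$ to an algebraic closure. Extension of scalars is injective on $\Pic(Z)$, and we treat it as an inclusion.

Let $C$ be a central simple algebra over a field $K$ and let $Z$ be a variety over $K$ or over an extension of $K$. For a point $x$ of $Z$ let $C_x$ be the base change of $C$ to the residue field of $x$. Define
$$T_C(Z)\subset \Pic(Z)$$
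as the subgroup generated by the classes $\ind(C_x)[x]$, where $x$ runs through the points of codimension one. If $C$ is split then $T_C(Z)=\Pic(Z)$.

Let $K_0(Z;C)$ be the Grothendieck group of coherent $C\otimes_K{\cal O}_Z$-modules. We use the resolution, localization and homotopy invariance theorems for these groups \cite{Q}. Over an algebraic closure $C$ becomes $End(V)$ and every module takes the form $V\otimes{\cal E}'$. Passing to ${\cal E}'$ defines a homomorphism
$$\rho:K_0(Z;C)\to K_0(\bar Z)$$
which commutes with pull-backs.

\begin{lemma}
\label{c1}
One has $T_C(Z)=\{c_1(\rho(u))\,:\,u\in K_0(Z;C),\ \rk\rho(u)=0\}$.
\end{lemma}
\begin{proof}
The condition $\rk\rho(u)=0$ says that $u$ vanishes at the generic point. By localization the group of such $u$ is generated by modules ${\cal E}$ supported on proper closed subsets.

Let $n_x$ be the length of ${\cal E}_x$ over $C\otimes{\cal O}_{Z,x}$ at a point $x$ of codimension one. A simple $C_x$-module has dimension $\deg(C)\ind(C_x)$ over the residue field. The divisor of ${\cal E}$ as an ${\cal O}_Z$-module is therefore
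$$\deg(C)\sum_x n_x\ind(C_x)\,x.$$
Hence the divisor of ${\cal E}'$ is the base change of $\sum n_x\ind(C_x)x$, and its class is $c_1({\cal E}')$. This proves one inclusion. For the other, extend a simple $C_x$-module to a coherent module supported on the closure of $x$.
\end{proof}

\begin{cor}
\label{onto}
Let $Z$ be a variety over $K$, let $Z_1$ be a variety over an extension of $K$ and let $f:Z_1\to Z$ be a $K$-morphism. If $f^*:K_0(Z;C)\to K_0(Z_1;C)$ is surjective then $T_C(Z_1)=f^*T_C(Z)$.
\end{cor}
\begin{proof}
Pull-back commutes with $\rho$ and $c_1$ and preserves the rank.
\end{proof}

Let $Z$ be a variety over $K$ of dimension $n\ge 2$, let $L$ be the cube of a very ample line bundle and let $P$ be the affine space of sections of $L$. The {\em generic section} of $Z$ is the zero scheme $Z_1\subset Z_{K(P)}$ of the tautological section. It is a variety over $K(P)$ by Bertini's theorem, and its formation commutes with extensions of $K$. The statement on Picard groups in the next lemma is classical; we include the argument.

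\begin{lemma}
\label{section}
Restriction to $Z_1$ is an isomorphism $\Pic(Z)\to\Pic(Z_1)$ which maps $T_C(Z)$ onto $T_C(Z_1)$.
\end{lemma}
\begin{proof}
The scheme
$$W=\{(z,s)\in Z\times P\,:\,s(z)=0\}$$
is a vector bundle over $Z$, and $Z_1$ is the generic fibre of $W\to P$. By homotopy invariance and localization the map $K_0(Z;C)\to K_0(Z_1;C)$ is surjective. Corollary \ref{onto}, applied to $C$ and to the split algebra, gives everything except injectivity.

The kernel of $\Pic(Z)=\Pic(W)\to\Pic(Z_1)$ is generated by the prime divisors of $W$ which do not dominate $P$. Let $B\subset P$ consist of $0$ and of the sections whose zero divisor is not geometrically integral. Suppose we know that $B$ has codimension at least two. The fibres of $W\to P$ over $P\setminus\{0\}$ have dimension $n-1$, and the fibre over $0$ has codimension $\dim P-1\ge 2$ in $W$. So a prime divisor of $W$ which does not dominate $P$ dominates a prime divisor $\{g=0\}$ of $P$. The fibre over the generic point of $\{g=0\}$ is integral. Hence our divisor is the divisor of $g$ on $W$, and its class is zero.

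To bound the dimension of $B$ we may assume that $K$ is algebraically closed. Let $D=D_1+D_2$ be a member of $|L|$ with $D_1,D_2$ effective and non-zero. Then $D$ is singular along $D_1\cap D_2$, and $D$ is connected because it is ample. If $n\ge 3$, or if $D_1$ and $D_2$ have a common component, it follows that $D$ has at least two singular points.

In the remaining case $n=2$ and we claim that $D_1\cdot D_2\ge 2$. Otherwise $D_1\cdot D_2$ is $0$ or $1$, so that $D_i^2=D_i\cdot L-D_1\cdot D_2\ge 2$. This contradicts the Hodge inequality $(D_1\cdot D_2)^2\ge D_1^2D_2^2$. Thus $D$ has either two singular points or a singular point where the quadratic term of its equation is degenerate.

The bundle $L$ separates $1$-jets at any two points and $2$-jets at any point. Being singular at two given points therefore imposes $2n+2$ conditions, while the points move in $2n$ parameters. A degenerate singularity at a given point of a surface imposes four conditions, while the point moves in two parameters. Both loci have codimension at least two.
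\end{proof}

We will use the following theorem of Panin \cite{Pa}. See \cite{MP} for the formalism which allows a coefficient algebra.

\begin{theorem}
\label{panin}
Let $X$ be a projective homogeneous variety under a simply connected semisimple group of inner type over $K$. There are a basis $(e_w)$ of $K_0(\bar X)$ and Tits algebras $A_w$ of the group such that, for every central simple $K$-algebra $C$, the map $\rho:K_0(X;C)\to K_0(\bar X)$ is injective with image
$$\bigoplus_w \ind(C\otimes A_w)\,\zz\, e_w.$$
\end{theorem}

\begin{lemma}
\label{pfister}
Let $Z$ be a variety over $K$ and let $Q$ be the quadric of a $3$-fold Pfister form over $K$. Then $\Pic(Z)\to\Pic(Z_{K(Q)})$ is an isomorphism which maps $T_C(Z)$ onto $T_C(Z_{K(Q)})$.
\end{lemma}
\begin{proof}
The spinor group of the form is of inner type and its Tits algebras are split. By Theorem \ref{panin} we have $K_0(Q)=K_0(\bar Q)$ and
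$$K_0(Q\times Q)=K_0(\bar Q\times\bar Q)=K_0(Q)\otimes K_0(Q).$$
Write the class of the diagonal as $\sum\alpha_i\boxtimes\beta_i$. The diagonal acts as the identity correspondence, so for $u\in K_0(Z\times Q;C)$ one has
$$u=\sum_i (pr_Z)_*(u\cdot\alpha_i)\boxtimes\beta_i.$$
The restriction of $u$ to $Z_{K(Q)}$ is therefore the image of
$$\sum_i \rk(\beta_i)\,(pr_Z)_*(u\cdot\alpha_i)\in K_0(Z;C).$$
By localization every element of $K_0(Z_{K(Q)};C)$ is such a restriction. It remains to apply Corollary \ref{onto} to $C$ and to the split algebra.
\end{proof}

\section{Marked varieties}
\label{s2}

In this section and the next we fix a field $k$, a quadratic field extension $K=k(\sqrt d)$, a central simple $K$-algebra $C$ whose index is a power of $2$, and an integer $r\ge 1$. An extension $E/k$ is called {\em admissible} if $E'=E\otimes_k K$ is a field. For a variety $Z$ over such a field we set $Z'=Z_{E'}$.

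\begin{definition}
\label{mark}
A {\em marking} of a variety $Z$ over an admissible field is a homomorphism
$$\lambda:\Pic(Z')\to(\zz/4)^r$$
such that
\begin{enumerate}
\item $\lambda(T_C(Z'))=0$,
\item $2\lambda(\Pic(Z))=0$.
\end{enumerate}
\end{definition}

\begin{example}
Let $Z$ be a conic over $k$ without rational points and let $\ind(C)\ge 4$. The degree over $K$, taken modulo $4$, is a marking of $Z$ with $r=1$. This is the situation of \cite{M96}.
\end{example}

\begin{lemma}
\label{odd}
Let $\lambda$ be a marking of a variety $Z$ over $E$ and let $E_1/E$ be a finite extension of odd degree. Then $\lambda$ extends to a marking of $Z_{E_1}$.
\end{lemma}
\begin{proof}
The field $E_1$ is admissible. Let $N:\Pic(Z_{E_1'})\to\Pic(Z')$ be the push-forward and set
$$\lambda_1=[E_1:E]^{-1}\,\lambda\circ N.$$
This homomorphism extends $\lambda$. It satisfies the second condition because $N$ maps $\Pic(Z_{E_1})$ to $\Pic(Z)$. If $y$ lies over $x$ with residue degree $e$ then $\ind(C_x)$ divides $e\cdot\ind(C_y)$. Hence $N$ maps $T_C(Z_{E_1'})$ to $T_C(Z')$, which gives the first condition.
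\end{proof}

\begin{proposition}
\label{transport}
Let $\lambda$ be a marking of a variety $Z$ of positive dimension over an admissible field $E_0$. There exist an admissible field $E\supset E_0$ with $\cd(E)\le 2$, a curve $\Gamma$ over $E$, an $E_0$-morphism $f:\Gamma\to Z$ and a marking $\mu$ of $\Gamma$ such that $\mu\circ f^*=\lambda$.
\end{proposition}
\begin{proof}
Lemma \ref{section}, applied to $Z$ and to $Z'$, shows that a marking passes to the generic section. After $\dim Z-1$ such steps we have a marked curve $\Gamma_1\to Z$ over a purely transcendental extension $E_1$ of $E_0$.

The following operations on the base field preserve admissibility and allow a marking to be extended.
\begin{enumerate}
\item Passing to the function field of a $3$-fold Pfister quadric. Here we apply Lemma \ref{pfister} before and after adjoining $\sqrt d$.
\item Passing to a finite extension of odd degree. This is Lemma \ref{odd}.
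\item Passing to the union of a chain of fields with compatible markings. The Picard groups commute with such unions. A closed point $x$ over the union descends to some member of the chain, and over a large enough member the index of $C_x$ has its final value.
\end{enumerate}
By transfinite iteration we construct fields $E_1\subset E_2\subset\dots$, with compatible markings of the base changes of $\Gamma_1$, such that every $3$-fold Pfister form over $E_j$ is hyperbolic over $E_{j+1}$ and every polynomial of odd degree over $E_j$ has a root in $E_{j+1}$.

Let $E$ be their union and $\Gamma=(\Gamma_1)_E$. The absolute Galois group of $E$ is a pro-$2$ group and all symbols in $H^3(E,\zz/2)$ vanish. This cohomology group is generated by symbols \cite{V}. It is therefore zero, and $\cd(E)\le 2$.
\end{proof}

\section{A parity theorem on curves}
\label{s3}

Let $\Gamma$ be a curve over an admissible field $E$ and let $F=E(\Gamma)$, so that $F'$ is the function field of $\Gamma'$. Let $\pi:\Gamma'\to\Gamma$ be the projection and $\iota$ its non-trivial automorphism. Galois descent gives an exact sequence
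\begin{equation}
\label{hs}
0\to\Pic(\Gamma)\to\Pic(\Gamma')^{\iota}\stackrel{\partial}{\longrightarrow}\Br(E).
\end{equation}
If $H$ is a divisor with $H-\iota H=\dv(z)$ then $z\,\iota(z)\in E^\times$, and $\partial[H]$ is the quaternion class $(z\,\iota(z),d)$.

Let $N_C\subset (F')^\times$ be the subgroup generated by the norms from the finite extensions of $F'$ which split $C$.

\begin{lemma}
\label{val}
If $y\in N_C$ has odd valuation at a closed point $x$ of $\Gamma'$ then $C_x$ is split.
\end{lemma}
\begin{proof}
Let $M/F'$ be a finite extension which splits $C$. For $w\in M^\times$ one has
$$v_x(N_{M/F'}(w))=\sum_{v|x}f_v\,v(w),$$
where $v$ runs through the normalized valuations of $M$ over $x$ and $f_v$ is the residue degree. The Severi--Brauer variety of $C$ has an $M$-point, and hence a point over the residue field of each $v$. Thus $\ind(C_x)$ divides each $f_v$. It follows that $\ind(C_x)$ divides $v_x(y)$ for all $y\in N_C$. Since the index is a power of $2$, the lemma follows.
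\end{proof}

\begin{theorem}
\label{obstruction}
Let $\mu$ be a marking of $\Gamma$ and let $a\in E^\times$. Assume that there is $h\in\Pic(\Gamma')^\iota$ such that $\partial h=(a,d)$ and $2\mu(h)\ne 0$. Then
$$a\notin F^{\times 2}\cdot N_{F'/F}(N_C).$$
\end{theorem}
\begin{proof}
Suppose that $a=e^2N_{F'/F}(y)$ with $e\in F^\times$ and $y\in N_C$. The function $z=ey$ has constant norm $a$, so $\dv(z)+\iota\dv(z)=0$. Since $\iota$ permutes the closed points, we can write
$$\dv(z)=H-\iota H$$
for a divisor $H$ on $\Gamma'$. Then $\partial[H]=(a,d)$. By (\ref{hs}) the class $[H]-h$ lies in $\Pic(\Gamma)$, and therefore
\begin{equation}
\label{nonzero}
2\mu[H]=2\mu(h)\ne 0.
\end{equation}

Consider the divisor $D=\pi_*H+\dv(e)$ on $\Gamma$. Since $\pi^*\pi_*H=H+\iota H$ we have
\begin{equation}
\label{parity}
\pi^*D=2H-\dv(y).
\end{equation}
Write $D=D_1+2D_2$ with $D_1$ effective and reduced. The map $\pi$ is \'etale, so $\pi^*D_1$ is reduced. By (\ref{parity}) the function $y$ has odd valuation at each point of $\pi^*D_1$. Lemma \ref{val} shows that $[\pi^*D_1]\in T_C(\Gamma')$. Applying $\mu$ to (\ref{parity}) and using both conditions of Definition \ref{mark} we get
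$$2\mu[H]=\mu[\pi^*D_1]+2\mu[\pi^*D_2]=0,$$
which contradicts (\ref{nonzero}).
\end{proof}

\section{Varieties of isotropic ideals}
\label{s4}

Let $(A,\sigma)$ be a central simple $k$-algebra of degree $2m\ge 4$ with an orthogonal involution of non-trivial discriminant $d$. From now on $C$ is the Clifford algebra $C(A,\sigma)$. It is central simple of degree $2^{m-1}$ over $K=k(\sqrt d)$. By \cite[(9.14)]{KMRT} the algebra $C\otimes_K A_K$ is Brauer equivalent to the conjugate of $C$ if $m$ is even and to $C^{op}$ if $m$ is odd. In both cases
\begin{equation}
\label{indices}
\ind(C\otimes_K A_K)=\ind(C).
\end{equation}

Let $E/k$ be an extension and $a\in E^\times$. Let $(B,\tau)$ be the tensor product of $(A_E,\sigma)$ with the algebra $M_2(E)$ carrying the involution adjoint to $\langle 1,-a\rangle$. The involution $\tau$ has trivial discriminant, and by \cite{Tao} the two components of its Clifford algebra have Brauer classes $(a,d)$ and $(a,d)+[A_E]$. Thus ${\bf Spin}(B,\tau)$ is of inner type, and the classes of its Tits algebras are
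\begin{equation}
\label{tits}
0,\qquad [A_E],\qquad (a,d),\qquad (a,d)+[A_E].
\end{equation}

The scheme of isotropic right ideals of reduced dimension $2m$ in $B$ has two components, both homogeneous under this group. The geometric Picard group of each is freely generated by the line bundle attached to one of the two half-spin weights. The obstruction in $\Br(E)$ to descending the line bundle of a weight is the Tits class of that weight \cite{MT}. We let $Y_a$ be the component for which this obstruction is $(a,d)$.

For an extension $F/k$ let $G^+(A_F,\sigma)\subset F^\times$ be the group of multipliers of proper similitudes.

\begin{lemma}
\label{multiplier}
If $Y_a$ has a point over an extension $F$ of $E$ then $a\in G^+(A_F,\sigma)$.
\end{lemma}
\begin{proof}
The involution $\tau_F$ is hyperbolic. Hence the hermitian form $\langle 1,-a\rangle$ over $(A_F,\sigma)$ is isometric to $\langle 1,-1\rangle$. By Witt cancellation there is $g\in A_F$ with $\sigma(g)g=a$.

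Since $Y_a$ has an $F$-point, the obstruction class $(a,d)$ vanishes over $F$. If $g$ is improper then $[A_F]=(a,d)_F=0$ by \cite[(13.38)]{KMRT}. In that case we may multiply $g$ by a reflection to make it proper.
\end{proof}

Let $a_1,\dots,a_r$ be independent variables and set
$$E_0=k(a_1,\dots,a_r),\qquad Z=Y_{a_1}\times\dots\times Y_{a_r}.$$
The group $\Pic(\bar Z)$ has a Galois invariant basis $h_1,\dots,h_r$, where $h_i$ comes from the $i$-th factor and has obstruction class $(a_i,d)$. These classes vanish over $E_0'$, so $\Pic(Z')=\Pic(\bar Z)$.

\begin{proposition}
\label{start}
Assume that $\ind(C)\ge 4$. Then
$$\lambda\Bigl(\sum n_ih_i\Bigr)=(n_1,\dots,n_r)\bmod 4$$
is a marking of $Z$.
\end{proposition}
\begin{proof}
If $\sum n_ih_i$ lies in $\Pic(Z)$ then $\sum n_i(a_i,d)=0$ in $\Br(E_0)$. The residue of this class along $a_i=0$ is the square class of $d^{n_i}$. Since $d$ is not a square, every $n_i$ is even. This gives the second condition of Definition \ref{mark}.

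The variety $Z'$ is homogeneous under a product of spinor groups of inner type. By (\ref{tits}) each Tits algebra of this product is, over $E_0'$, either split or Brauer equivalent to $A$. Indices do not change under the purely transcendental extension $E_0'/K$. Theorem \ref{panin} and (\ref{indices}) therefore give
$$\rho(K_0(Z';C))\subset 4K_0(\bar Z).$$
By Lemma \ref{c1} we conclude that $T_C(Z')\subset 4\Pic(\bar Z)=4\Pic(Z')$. This gives the first condition.
\end{proof}

\section{$R$-equivalence in dimension three}
\label{s5}

Two points of an algebraic group $G$ over $F$ are $R$-equivalent if they can be joined by a chain of rational maps from the affine line, defined over $F$. The classes form a group $G(F)/R$. We can now prove our main result.

\begin{theorem}
\label{main}
Let $(A,\sigma)$ be a central simple algebra of even degree with an orthogonal involution over a field $k$ of characteristic different from $2$. Assume that $\sigma$ has non-trivial discriminant and that $C(A,\sigma)$ has index at least $4$ over its centre. Let $G=\PSim(A,\sigma)$.
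\begin{enumerate}
\item For every $r\ge 1$ there are an extension $E/k$ with $\cd(E)\le 2$ and a curve $\Gamma$ over $E$ such that $G(E(\Gamma))/R$ contains $(\zz/2)^r$.
\item There is an extension $F/k$ with $\cd_2(F)\le 3$ such that $G(F)/R$ is infinite.
\end{enumerate}
\end{theorem}

Let $\Hyp(A_F,\sigma)\subset F^\times$ be the subgroup generated by the norms from the finite extensions of $F$ over which $\sigma$ is hyperbolic. By Merkurjev's theorem (\cite[Theorem 1]{M96}, see also \cite[Theorem 2.2]{BR}) the multiplier induces an isomorphism
\begin{equation}
\label{merk}
G(F)/R\;\cong\; G^+(A_F,\sigma)/F^{\times 2}\Hyp(A_F,\sigma).
\end{equation}

\begin{lemma}
\label{hyp}
In the notation of Section \ref{s3}, with $C=C(A,\sigma)$, one has
$$\Hyp(A_F,\sigma)\subset N_{F'/F}(N_C).$$
\end{lemma}
\begin{proof}
Let $M/F$ be a finite extension such that $\sigma_M$ is hyperbolic. By \cite[(8.31)]{KMRT} the discriminant is a square in $M$ and one of the two components of $C\otimes_kM$ is split. These components correspond to the two $F$-embeddings of $F'$ in $M$. Choose the embedding for which $C\otimes_KM$ is split. Then $N_{M/F'}(M^\times)\subset N_C$, and $N_{M/F}=N_{F'/F}\circ N_{M/F'}$.
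\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{transport} to the marked variety of Proposition \ref{start}. We obtain a field $E$ with $\cd(E)\le 2$, a curve $f:\Gamma\to Z$ and a marking $\mu$. Let $F=E(\Gamma)$. Every $Y_{a_i}$ has an $F$-point, so $a_i\in G^+(A_F,\sigma)$ by Lemma \ref{multiplier}.

For a non-empty subset $S\subset\{1,\dots,r\}$ set
$$a_S=\prod_{i\in S}a_i,\qquad h_S=f^*\Bigl(\sum_{i\in S}h_i\Bigr).$$
The class $h_S$ is $\iota$-invariant. Descent obstructions commute with pull-back, so $\partial h_S=(a_S,d)$. The coordinates of $\mu(h_S)$ indexed by $S$ are equal to $1$, so $2\mu(h_S)\ne 0$. Theorem \ref{obstruction} and Lemma \ref{hyp} show that
$$a_S\notin F^{\times 2}\Hyp(A_F,\sigma).$$
By (\ref{merk}) the elements $a_1,\dots,a_r$ generate a subgroup $(\zz/2)^r$ of $G(F)/R$. This proves the first assertion.

Denote the field just constructed by $F_r$. It has transcendence degree one over $E$, so $\cd(F_r)\le 3$. Choose pairwise inequivalent points $g_{1,r},\dots,g_{r,r}\in G(F_r)$, and let $F_\infty$ be a non-principal ultraproduct of the fields $F_r$.

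By \cite{V} and \cite{OVV}, a field has $\cd_2\le 3$ if and only if every $4$-fold Pfister form over every finite separable extension is isotropic. For extensions of a given degree this is a first order condition. By \L o\'s's theorem $\cd_2(F_\infty)\le 3$.

The sequences $(g_{i,r})_{r\ge i}$ define points $g_i\in G(F_\infty)$. A chain of rational maps joining $g_i$ to $g_j$ is given by finitely many coefficients, subject to finitely many polynomial equations and inequations. Such a chain would yield one joining $g_{i,r}$ to $g_{j,r}$ over $F_r$ for infinitely many $r$. Hence the points $g_i$ are pairwise inequivalent, which proves the second assertion.
\end{proof}

\begin{example}
Let $k={\bf Q}(x,y,z,w)$ and
$$\varphi=\langle x,\,y,\,-xy,\,-z,\,-w,\,2zw\rangle.$$
The discriminant of $\varphi$ is $2$. Over $k(\sqrt 2)$ this is an Albert form of the division algebra $(x,y)\otimes(z,w)$. Theorem \ref{main} thus applies to a split algebra of degree six, which is the case asked about in \cite{AB}.
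\end{example}

\begin{remark}
By \cite{KP} the bound $3$ in the second assertion cannot be lowered, so $\cd_2(F_\infty)=3$.
\end{remark}

For quadratic forms the index hypothesis is necessary.

\begin{theorem}
\label{criterion}
Let $\varphi$ be a non-degenerate quadratic form over $k$ of even dimension at least $4$ and of non-trivial discriminant, and let $G=\PSim(\varphi)$. The following conditions are equivalent:
\begin{enumerate}
\item the even Clifford algebra of $\varphi$ has index at least $4$ over its centre,
\item $G(F)/R$ is infinite for some extension $F/k$ with $\cd_2(F)\le 3$,
\item $G(F)/R\ne 1$ for some extension $F/k$ with $\cd_2(F)\le 3$.
\end{enumerate}
\end{theorem}

The proof uses two standard lemmas. We write $\langle\!\langle a\rangle\!\rangle=\langle 1,-a\rangle$, and $\Hyp(\varphi)$ for the group $\Hyp$ of the involution adjoint to $\varphi$. Transitivity of norms gives $N_{M/F}(\Hyp(\varphi_M))\subset\Hyp(\varphi_F)$ for every finite extension $M/F$.

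\begin{lemma}
\label{i3}
If $\cd_2(M)\le 3$ and the Witt class of $\psi$ lies in $I^3M$ then $\Hyp(\psi)=M^\times$.
\end{lemma}
\begin{proof}
By \cite{OVV} the ideal $I^4$ vanishes over $M$ and over its finite extensions. The class of $\psi$ is therefore a sum of anisotropic $3$-fold Pfister forms $\pi_1,\dots,\pi_n$. We use induction on $n$, the case $n=0$ being clear.

Let $w\in M^\times$. The form $\langle\!\langle w\rangle\!\rangle\otimes\pi_1$ is hyperbolic, so $\pi_1$ represents $w$. Take a plane containing a vector of value $1$ and a vector of value $w$. The restriction of $\pi_1$ to it has the form $\langle 1,-c\rangle$ with $c$ not a square. Hence $w$ is a norm from the quadratic extension $M(\sqrt c)$, which splits $\pi_1$. The inductive assumption applies over this extension.
\end{proof}

\begin{lemma}
\label{biquad}
Let $L$ and $M$ be extensions of $F$ of degree at most two, inside one algebraic closure. If $a\in F^\times$ is a norm from both then $a\in F^{\times2}N_{LM/F}((LM)^\times)$.
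\end{lemma}
\begin{proof}
We may assume that $[LM:F]=4$. Write $a=N_{L/F}(z)=N_{M/F}(y)$. The traces of $z$ and $y$ are not both zero, since otherwise $L=F(\sqrt{-a})=M$. After changing the sign of $y$ if necessary, $t=Tr_{L/F}(z)+Tr_{M/F}(y)$ is non-zero. Then $N_{LM/L}(z+y)=zt$ and $N_{LM/F}(z+y)=at^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The first condition implies the second by Theorem \ref{main}, and the second implies the third. Assume that the index is at most $2$. Let $F/k$ satisfy $\cd_2(F)\le 3$ and let $a$ be a multiplier of $\varphi_F$. By (\ref{merk}) it is enough to show that $a\in F^{\times 2}\Hyp(\varphi_F)$.

Let $d$ be the discriminant and $L=F(\sqrt d)$. In the Witt ring of $F$ write
$$\varphi_F=\langle\!\langle d\rangle\!\rangle+\psi,\qquad\psi\in I^2F.$$
The form $\langle\!\langle a\rangle\!\rangle\otimes\varphi_F$ is hyperbolic and has Clifford invariant $(a,d)$. Hence $(a,d)=0$ and $a$ is a norm from $L$. It follows that $\langle\!\langle a\rangle\!\rangle\psi=0$, and so $(a)\cup c(\psi)=0$ in $H^3(F,\zz/2)$, where $c$ is the Clifford invariant.

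The class $c(\psi)_L$ has index at most $2$. By Albert's descent theorem \cite[(2.22)]{KMRT} it comes from a quaternion algebra $D$ over $F$. Thus
$$c(\psi)=[D]+(d,b)$$
for some $b\in F^\times$, and $(a)\cup[D]=0$. Therefore $a$ is a reduced norm of $D$, and hence a norm from an extension $M/F$ of degree at most two which splits $D$.

The class of $\varphi_{LM}$ has trivial discriminant and trivial Clifford invariant, so it lies in $I^3(LM)$. Lemmas \ref{biquad} and \ref{i3} now give
$$a\in F^{\times 2}N_{LM/F}(\Hyp(\varphi_{LM}))\subset F^{\times 2}\Hyp(\varphi_F).\qedhere$$
\end{proof}

\end{document}
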